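\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\jz}{\langle z\rangle}

\title[Bounds for discrete gradients of indicator functions]{Sharp lower bounds for discrete gradients of indicator functions of small sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smallest possible discrete gradient of the indicator function of a small subset of the hypercube. There is a universal $p_0>0$ such that, for every dyadic rational $p\in(0,p_0]$,
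\[
\inf_{n\ge1}\ \inf_{A\subset\{-1,1\}^n,\ |A|=p}\big\|\,|\nabla \ind_A|_2\,\big\|_1=\sqrt2\,I(p),
\]
where $I$ is the Gaussian isoperimetric profile. Thus for small sets Bobkov's inequality improves by exactly the factor $\sqrt2$, and Hamming balls of growing dimension are asymptotically extremal. We also prove that $\sqrt2\,I$ is the exact profile of Talagrand's boundary $\E\sqrt{h_A}$ for $|A|\ge 1-p_0$. This answers a question of Durcik, Ivanisvili, Roos and Xie, and gives the sharp form of Margulis' inequality in that range.
\end{abstract}

\maketitle

\section{Introduction and the main results}

Equip $\{-1,1\}^n$ with the uniform probability measure $\PP$, and write $|A|=\PP(A)$. Let $x^{(k)}$ be the point $x$ with its $k$-th sign reversed. For $f:\{-1,1\}^n\to\mathbb R$ and $\beta\ge1$ put
\[
|\nabla f|_\beta(x)=\Big(\sum_{k=1}^n\Big|\frac{f(x)-f(x^{(k)})}{2}\Big|^\beta\Big)^{1/\beta}.
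\]
For $x\in A$ let $h_A(x)$ be the number of $k$ with $x^{(k)}\notin A$, and let $h_A=0$ outside $A$. The quantity $\E\sqrt{h_A}$ is \emph{Talagrand's boundary} of $A$, and
\begin{equation}\label{eq:two-sided}
\big\|\,|\nabla\ind_A|_2\,\big\|_1=\tfrac12\big(\E\sqrt{h_A}+\E\sqrt{h_{A^c}}\big).
\end{equation}
Let $\Phi$ be the standard Gaussian distribution function, and set
\[
I(p)=\Phi'(\Phi^{-1}(p)),\qquad J(p)=\sqrt2\,I(p),\qquad p^*=\min\{p,1-p\}.
\]
Logarithms are natural unless a base is shown, so $J(p)\sim 2p\sqrt{\log(1/p)}$ as $p\to0$. The letters $C$ and $\gamma$ denote positive universal constants which may change from line to line.

Alpay and Ivanisvili \cite{AI} found the exact infimum of $\|S_\beta(\ind_A)\|_1$ over sets of given measure, where $S_\beta$ is the dyadic $\beta$-variation and $\beta\in\{1,2\}$. For $\beta=1$ it is the Takagi function $T$, and for $\beta=2$ it is the expected square root of a Brownian exit time. Their motivation was the same problem for $|\nabla\ind_A|_\beta$. For $\beta=1$ this is the edge-isoperimetric problem, whose answer is again $T$ (see \cite{Hart}). The case $\beta=2$ is critical, since for $\beta>2$ the infimum over all dimensions is zero.

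At the critical exponent, Talagrand \cite{Tal} proved that $\E\sqrt{h_A}\ge\gamma|A|^*\sqrt{\log(1/|A|^*)}$, and Bobkov \cite{Bob} proved that
\begin{equation}\label{eq:bobkov}
\big\|\,|\nabla\ind_A|_2\,\big\|_1\ge I(|A|).
\end{equation}
Bobkov and G\"otze \cite{BG} computed that the left side tends to $\sqrt2\,I(|A|)$ along Hamming balls; see also the discussion in \cite{ILHV}. The lower bounds for Talagrand's boundary were improved in \cite{BG,KP,BIM,DIR}, and Durcik, Ivanisvili, Roos and Xie \cite{DIRX} recently proved
\begin{equation}\label{eq:DIRX}
\E\sqrt{h_A}\ge|A|\sqrt{\log_2(1/|A|)}\qquad\text{for }|A|\le\tfrac12 .
\end{equation}
This determines the infimum of $\E\sqrt{h_A}$ at the measures $2^{-k}$, and the infimum of \eqref{eq:two-sided} at the measure $1/2$. In these cases subcubes are extremal. As far as we know, neither infimum has been determined on any interval of measures. The following two theorems do this.

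\begin{theorem}\label{thm:two}
There is a universal $p_0>0$ such that for every dyadic rational $p$ with $0<p^*\le p_0$ we have
\[
\inf_A\big\|\,|\nabla\ind_A|_2\,\big\|_1=\sqrt2\,I(p).
\]
The infimum runs over all $n\ge1$ and all $A\subset\{-1,1\}^n$ with $|A|=p$, and it is not attained.
\end{theorem}

\begin{theorem}\label{thm:one}
For every dyadic rational $p\in[1-p_0,1)$ we have
\[
\inf_A\E\sqrt{h_A}=\sqrt2\,I(p),
\]
with the infimum over the same sets. It is not attained.
\end{theorem}

\begin{remark}[Comparison with earlier bounds]
Adding the known bounds for the two terms of \eqref{eq:two-sided} gives about $1.60\,p\sqrt{\log(1/p)}$ as $p\to0$. Theorem~\ref{thm:two} shows that the leading constant is $2$, and it identifies all lower order terms as well.

Theorem~\ref{thm:one} answers the question in \cite[Remark 2.2]{DIRX} about the sharp behavior of $\E\sqrt{h_A}$ as $|A|\to1$. The best earlier lower bounds \cite{DIR} are built on the function
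\begin{equation}\label{eq:K}
J_0(p)=\sqrt2\,w_0\,I\big((1-p)/w_0\big),
\end{equation}
where $w_0=0.895\ldots$ is defined by $J_0(1/2)=1/2$. This function has the correct leading term as $p\to1$, but it is strictly smaller than $J$.
\end{remark}

\begin{remark}
Some restriction on $p$ is necessary. A half-cube gives $1/2<J(1/2)=0.564\ldots$ in both problems. A subcube of measure $1/4$ gives $(2+\sqrt2)/8=0.426\ldots<J(1/4)=0.449\ldots$ in Theorem~\ref{thm:two}. We have not computed a numerical value of $p_0$, and the profiles at intermediate measures remain open.
\end{remark}

The lower bounds in both theorems come from the following stronger statement.

\begin{theorem}\label{thm:main}
There are universal $p_0,\gamma>0$ with the following property. If $A\subset\{-1,1\}^n$, $0<|A|\le p_0$ and $L=\log(1/|A|)$, then
\begin{align}
\E\sqrt{h_{A^c}}&\ge\sqrt2\,I(|A|)\Big(1+\gamma\sqrt{L/n}\Big),\label{eq:main-one}\\
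\Big(\E\sqrt{h_A}\cdot\E\sqrt{h_{A^c}}\Big)^{1/2}&\ge\sqrt2\,I(|A|)\big(1+\gamma L/n\big).\label{eq:main-two}
\end{align}
\end{theorem}

\begin{proposition}\label{prop:balls}
\textup{(i)} Let $A\subset\{-1,1\}^n$ consist of the points with at least $k$ coordinates equal to $1$, and let $z=(2k-n-1)/\sqrt n$. Uniformly for bounded $z$, as $n\to\infty$,
\begin{align*}
\E\sqrt{h_A}&=J(|A|)\Big(1-\frac{z}{2\sqrt n}+O(1/n)\Big),\\
\E\sqrt{h_{A^c}}&=J(|A|)\Big(1+\frac{z}{2\sqrt n}+O(1/n)\Big).
\end{align*}
\textup{(ii)} For every dyadic rational $p\in(0,1)$ there is a sequence of sets of measure exactly $p$ along which both $\E\sqrt{h_A}$ and $\E\sqrt{h_{A^c}}$ are at most $J(p)+o(1)$.
\end{proposition}

Part (i) shows that the powers of $n$ in Theorem~\ref{thm:main} are optimal. It also shows that Theorem~\ref{thm:two} is a borderline statement. If the two terms of \eqref{eq:two-sided} are given weights $\theta$ and $1-\theta$ with $\theta>1/2$, then the lower bound $J(|A|)$ fails for balls of arbitrarily small measure.

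Margulis \cite{Mar} proved that the vertex boundary $\partial A=\{h_A\ge1\}$ and the edge boundary cannot both be small. For large sets we obtain the optimal form of his inequality.

\begin{corollary}\label{cor:margulis}
If $|A|\ge1-p_0$, then $|\partial A|\cdot\E h_A\ge2I(|A|)^2$. For each $p\in[1-p_0,1)$, the ratio of the two sides tends to $1$ along Hamming balls whose measures tend to $p$.
\end{corollary}

The bounds in \cite{KP,BIM,DIR,DIRX}, including \eqref{eq:DIRX}, are proved by finding a function $B\ge0$ on the dyadic rationals with $B(0)=B(1)=0$ which satisfies the two-point inequality
\begin{equation}\label{eq:KP}
\max\Big\{\sqrt{(y-x)^2+B(y)^2},\ y-x+(\sqrt2-1)B(y)\Big\}+B(x)\ge2B\Big(\frac{x+y}2\Big)
\end{equation}
for $x\le y$. It is left open in \cite[Section 2]{DIR} whether the largest such $B$ is the true profile of $\E\sqrt{h_A}$. The answer is negative.

\begin{corollary}\label{cor:envelope}
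Every such $B$ satisfies $B(p)\le J_0(p)<J(p)$ for dyadic $p\in[1/2,1)$. Hence the largest solution of \eqref{eq:KP} is strictly below the profile of Talagrand's boundary on $[1-p_0,1)$.
\end{corollary}

Gaussian values have recently appeared in two related problems: the $L^1$ Poincar\'e constant for real-valued functions on the hypercube \cite{HW}, and dimension-free profiles of continuous product measures \cite{Yu}. We do not use these results.

\subsection{Dyadic martingales of shifted sets}\label{sec:shifted}
A set $A$ is \emph{shifted} if it is increasing and has the following property: whenever $x\in A$, $i<k$ and $(x_i,x_k)=(-1,1)$, exchanging $x_i$ and $x_k$ gives a point of $A$. A section of a shifted set, obtained by fixing some initial coordinates, is again shifted. We may also append dummy coordinates.

Let $\F_k$ be generated by $x_1,\dots,x_k$, and let $f_k=\E(\ind_A|\F_k)$. For increasing $A$ we can write $f_k-f_{k-1}=x_kd_k$, where $d_k\ge0$ is $\F_{k-1}$-measurable. We use the notation
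\begin{gather*}
h^+=h_A,\qquad h^-=h_{A^c},\qquad m_k^\pm=\#\{i\le k:\ x_i=\pm1\},\\
a_k=\E d_k,\qquad\delta_k=a_k-a_{k+1},\qquad \omega(s)=\sqrt{s+1}-\sqrt s ,
\end{gather*}
with $a_k=0$ for $k>n$.

\begin{proposition}\label{prop:shift}
\textup{(i)} Every $A\subset\{-1,1\}^n$ can be replaced by a shifted subset of $\{-1,1\}^n$ of the same measure without increasing $\E\sqrt{h_A}$ or $\E\sqrt{h_{A^c}}$.

\textup{(ii)} If $A$ is shifted, then $\delta_k\ge0$ for all $k$, and for all $t\ge0$
\begin{equation}\label{eq:linear}
\E\sqrt{t+h^\pm}-\sqrt t=\sum_{k}\E\big[d_k\,\omega(t+m^\pm_{k-1})\big].
\end{equation}
\end{proposition}

Shifting is a classical technique; see \cite{Frankl}. What matters here is \eqref{eq:linear}. For $t=0$ it says that Talagrand's boundary of a shifted set is a weighted version of the quantity $\|S_1(\ind_A)\|_1=\sum_k\E d_k$ from \cite{AI}.

For $t\ge0$ and $c\in(0,1]$ define
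\[
G_{t,c}(0)=0,\qquad G_{t,c}(j)=\frac{\sqrt{t+j}-\sqrt{t(1-c^2)}}{c}\quad(j\ge1).
\]
By Cauchy--Schwarz, $G_{t,c}(j)\ge\sqrt j$. The next two propositions hold for sets of any measure. They say that the Gaussian bounds become almost true once $\sqrt j$ is replaced by $G_{t,c}(j)$.

\begin{proposition}\label{prop:influence}
If $A$ is shifted, $t\ge1$ and $c\in[1/\sqrt2,1]$, then
\[
\sum_{j\ge1}G_{t,c}(j)\,\delta_j\ge I(|A|)-\frac Ct .
\]
\end{proposition}

\begin{proposition}\label{prop:scale}
Let $A$ be shifted, let $t^\pm\ge1$ and $c^\pm\in(0,1]$, and put $X^\pm=\E\,G_{t^\pm,c^\pm}(h^\pm)$. Then
\[
X^-\ge J(|A|)-\frac{C}{c^-\sqrt{t^-}},\qquad
\sqrt{X^+X^-}\ge J(|A|)-\frac{C}{c^+c^-\min\{t^+,t^-\}} .
\]
\end{proposition}

To prove Theorem~\ref{thm:main} we reveal the coordinates one at a time, as in the inductions of Talagrand and Bobkov. While $f_k$ is small, each step gains a little over $J$. When $f_k$ becomes of order one, the two-point inequalities for $J$ fail. For shifted sets, Proposition~\ref{prop:scale} bounds the resulting loss by a negative power of the number of coordinates already revealed. This number can be small only if the martingale has taken large steps, and large steps increase the gain. We show that the gain exceeds the loss by a factor of order $\sqrt{\log(1/|A|)}$.

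\section{Proof of Proposition \ref{prop:shift}}

\begin{proof}[Proof of part \textup{(i)}]
Let $\pi$ be either the flip of coordinate $i$, with $H=\{x_i=1\}$, or the exchange of coordinates $i<k$, with $H=\{x_i=1,\,x_k=-1\}$. Define $A'$ as follows. If $x\in H$ and the pair $\{x,\pi x\}$ contains exactly one point of $A$, place that point at $x$. Change nothing else. We claim that $\E\sqrt{h_{A'}}\le\E\sqrt{h_A}$.

If $\pi x=x$, then $\pi$ permutes the neighbors of $x$, so $h_{A'}(x)=h_A(x)$. Now let $x\in H$. Let $u$ count the neighbors of $x$ in $H\setminus A$, let $v$ count the neighbors of $\pi x$ in $\pi H\setminus A$, and define $u',v'$ in the same way for $A'$. Then
\[
u'+v'=u+v,\qquad u'\le\min\{u,v\}.
\]
The remaining neighbors of $x$ and $\pi x$ are two common fixed points of $\pi$ in the case of an exchange, and the other point of the pair in the case of a flip. So each point of the pair that belongs to the set has $w$ further neighbors outside it, with the same $w$ for both points and both sets.

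If both points lie in $A$, concavity gives
\[
\sqrt{u'+w}+\sqrt{v'+w}\le\sqrt{u+w}+\sqrt{v+w}.
\]
If exactly one does, the contribution of the pair changes from $\sqrt{u+w}$ or $\sqrt{v+w}$ to $\sqrt{u'+w}$. If neither does, the pair contributes nothing. This proves the claim.

The same argument with $H$ and $\pi H$ interchanged applies to $A^c$. If $A'\neq A$, then $\sum_{x\in A}\sum_i(n+1-i)x_i$ strictly increases. So repeating these operations ends with a shifted set.
\end{proof}

Let $\eta_k^\pm(x)$ be the indicator of the event that $x_k=\pm1$ and $\ind_A(x)\ne\ind_A(x^{(k)})$. For increasing $A$ we have $h^\pm=\sum_k\eta_k^\pm$, and $\E\eta_k^\pm g=\E\ind_Ax_kg$ for every $g$ that does not depend on $x_k$. In particular,
\begin{equation}\label{eq:eta}
\E(\eta_k^\pm|\F_{k-1})=d_k,\qquad \E\eta_k^\pm x_i=a_{ik}:=\E\ind_Ax_ix_k\quad(i\neq k).
\end{equation}
By Bessel's inequality,
\begin{equation}\label{eq:bessel}
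\sum_ka_k^2+\sum_{i<k}a_{ik}^2\le1 .
\end{equation}

\begin{lemma}\label{lem:prefix}
Let $A$ be shifted and $i<k$. If $\eta_k^\pm=1$ and $x_i=\pm1$, then $\eta_i^\pm=1$. Moreover,
\begin{equation}\label{eq:drop}
\PP\big(\eta_i^\pm=1,\ x_k=\pm1,\ \eta_k^\pm=0\big)=\tfrac12(a_i-a_k).
\end{equation}
\end{lemma}

\begin{proof}
If $x_i=x_k=-1$ and $x^{(k)}\in A$, then $x^{(i)}\in A$ by the definition of a shifted set. If $x_i=x_k=1$ and $x^{(k)}\notin A$, then $x^{(i)}\notin A$ for the same reason. This proves the first claim. Therefore the probability in \eqref{eq:drop} equals
\[
\PP(\eta_i^\pm=1,\,x_k=\pm1)-\PP(\eta_k^\pm=1,\,x_i=\pm1)=\tfrac12(a_i\pm a_{ik})-\tfrac12(a_k\pm a_{ik}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
The inequality $\delta_k\ge0$ follows from \eqref{eq:drop}. By Lemma~\ref{lem:prefix}, the indices $k$ with $\eta_k^\pm=1$ are the first $h^\pm$ indices with $x_k=\pm1$. Hence
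\[
\sqrt{t+h^\pm}-\sqrt t=\sum_k\eta_k^\pm\,\omega(t+m_{k-1}^\pm).
\]
Take expectations and use \eqref{eq:eta}.
\end{proof}

\section{Proof of Proposition \ref{prop:influence}}

In this section $p\in(0,1)$ and $0\le d\le p^*$. We abbreviate
\[
I=I(p),\quad z=I'(p),\quad\jz=\sqrt{1+z^2},\quad\sigma=d/I,\quad\psi=\sqrt{p(1-p)},
\]
and for a function $g$ of $p$ we write $\overline g=\frac12\big(g(p+d)+g(p-d)\big)$. Recall that $z=-\Phi^{-1}(p)$ and $I''=-1/I$. Since $I$ is comparable to $p^*\sqrt{\log(1/p^*)}$ and $\jz^2$ is comparable to $\log(1/p^*)$, we have
\begin{equation}\label{eq:crude}
I\jz^4\le C\psi,\qquad\jz^2/I\le C\psi^{-3}.
\end{equation}
The functions $-I''=1/I$ and $-\psi''=1/(4\psi^3)$ are convex, so
\begin{equation}\label{eq:concave}
\overline I\le I(1-\sigma^2/2),\qquad\overline\psi\le\psi-d^2/(8\psi^3).
\end{equation}

\begin{lemma}\label{lem:taylor}
Suppose $\sigma\jz\le1/5$. Then
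\[
\overline I=I\Big[1-\frac{\sigma^2}2-\frac{\sigma^4(1+2z^2)}{24}+O(\sigma^6\jz^4)\Big],
\]
and for every fixed polynomial $q$ of degree $l$,
\[
\overline{Iq(z)}=I\Big[q+\frac{\sigma^2}{2}(q''-zq'-q)+O(\sigma^4\jz^{l+2})\Big].
\]
\end{lemma}

\begin{proof}
On each of the two intervals of length $1/\jz$ adjacent to $z$, the Gaussian density is within a factor $e^{3/2}<5$ of $I$. So each has Gaussian measure larger than $d$. It follows that $I$ and $\jz$ vary by bounded factors on $[p-d,p+d]$.

Since $\partial_p=-I^{-1}\partial_z$ and $\partial_zI=-zI$, for $k\ge2$ we have $\partial_p^k(Iq)=I^{1-k}q_k(z)$, where
\[
q_2=q''-zq'-q,\qquad q_{k+1}=-(k-1)zq_k-q_k'.
\]
Thus $\deg q_k\le l+k-2$, and $q_4=-1-2z^2$ when $q=1$. Now apply Taylor's formula.
\end{proof}

Let $A$ be shifted, let $A_\pm$ be its sections at $x_1=\pm1$, and put $p=|A|$ and $d=a_1$. Then
\begin{equation}\label{eq:sections}
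|A_\pm|=p\pm d,\qquad\tfrac12\big(\delta_j(A_+)+\delta_j(A_-)\big)=\delta_{j+1}(A),\qquad\sum_j\delta_j=d .
\end{equation}
Define
\[
R_t(A)=\sum_{j\ge1}\sqrt{t+j}\,\delta_j .
\]
The next two lemmas are trivial when $p\in\{0,1\}$, which starts the inductions on the dimension.

\begin{lemma}\label{lem:selfsimilar}
For all $t\ge1$ we have $\sqrt2\,R_t(A)-\sqrt t\,d\ge I-C\psi/t$.
\end{lemma}

\begin{proof}
Put $\phi(t,j)=\sqrt{2t(t+j)}-t$ and
\[
U_t(A)=\sum_{j\ge1}\phi(t,j)\delta_j=\sqrt t\,\big(\sqrt2R_t(A)-\sqrt t\,d\big).
\]
For a large universal constant $K$, consider the Bellman function
\[
W(t,p)=\sqrt t\,I\Big[1-\frac{z^2}{12t}-\frac Kt-\frac{K(z^4-25)}{t^2}\Big],\qquad W(t,0)=W(t,1)=0 .
\]
We prove by induction on $n$ that
\begin{equation}\label{eq:UW}
U_t(A)\ge W(t,p)\qquad\text{for all }t\ge50 .
\end{equation}
By \eqref{eq:crude} this implies the lemma. For $t<50$ the lemma is trivial, because $U_t\ge0$.

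\smallskip\noindent\textit{Step 1: reduction to small steps.}
For $t\ge50$,
\[
W(t,p)\le\sqrt t\,I\Big[1-\frac K{2t}-\frac{Kz^4}{t^2}\Big].
\]
So we may assume $t>K/2$ and $z^2<t/\sqrt K$. If $t\sigma^2\ge9$, then $U_t(A)\ge(\sqrt2-1)td\ge\sqrt t\,I$ and we are done. We may therefore also assume $t\sigma^2<9$. Then $\sigma^2\jz^2\le C/\sqrt K$, and Lemma~\ref{lem:taylor} applies.

\smallskip\noindent\textit{Step 2: the recursion.}
Set
\[
t'=\frac{t}{1+\sigma^2},\qquad\Delta=t-t'=\frac{t\sigma^2}{1+\sigma^2}<9 .
\]
Then $t'\ge50$ if $K$ is large. By Cauchy--Schwarz, $\phi(t,j)\ge\phi(\Delta,1)+\phi(t',j-1)$. Also $\phi(t',0)\ge0$. So \eqref{eq:sections} and the induction hypothesis give
\[
U_t(A)\ge\phi(\Delta,1)\,d+\tfrac12\big(U_{t'}(A_+)+U_{t'}(A_-)\big)\ge\phi(\Delta,1)\,d+\overline{W(t',\cdot)} .
\]
It remains to show that $\phi(\Delta,1)d+\overline{W(t',\cdot)}-W(t,p)\ge0$.

\smallskip\noindent\textit{Step 3: the two-point inequality.}
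We split this difference into five parts and measure them in the unit $u=t^{-3/2}\sigma^2I$. First, since $\Delta<9$ and $\sqrt\Delta\,d\ge t^2u/2$,
\[
\big(\phi(\Delta,1)-\sqrt\Delta\big)d=\frac{\sqrt\Delta\,d\,(\sqrt\Delta-1)^2}{\sqrt{2(\Delta+1)}+\sqrt\Delta+1}\ge\gamma t^2(\Delta-1)^2u .
\]
Second, by Lemma~\ref{lem:taylor} and $t\sigma^2<9$,
\begin{align*}
\sqrt\Delta\,d+\sqrt{t'}\;\overline I-\sqrt t\,I&=\sqrt t\,\Big(\frac{\overline I+\sigma^2I}{\sqrt{1+\sigma^2}}-I\Big)\\
&=\Big(\frac{t^2\sigma^2(1-z^2)}{12}+O(\jz^4)\Big)u .
\end{align*}
Third, Lemma~\ref{lem:taylor} with $q=z^2$ gives
\[
-\frac1{12}\Big(\frac{\overline{Iz^2}}{\sqrt{t'}}-\frac{Iz^2}{\sqrt t}\Big)=\Big(-\frac{t(1-z^2)}{12}+O(\jz^4)\Big)u .
\]
Fourth, $-K\big(\overline I/\sqrt{t'}-I/\sqrt t\big)\ge0$ by \eqref{eq:concave}. Fifth, with $q=z^4-25$,
\[
-K\Big(\frac{\overline{Iq}}{t'^{3/2}}-\frac{Iq}{t^{3/2}}\Big)=K\big(z^4-6z^2+25+O(\sigma^2\jz^6)\big)u\ge\frac K4\jz^4u .
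\]
Here we used $z^4-6z^2+25=\frac12\jz^4+\frac12(z^2-7)^2$ and the smallness of $\sigma\jz$.

Since $t\sigma^2=\Delta+O(1/t)$, the five parts add up to at least
\[
\Big(\gamma t^2(\Delta-1)^2-Ct|\Delta-1|\jz^2-C\jz^4+\frac K4\jz^4\Big)u,
\]
where $\gamma$ and $C$ do not depend on $K$. This is nonnegative for large $K$, and \eqref{eq:UW} follows.
\end{proof}

\begin{lemma}\label{lem:angles}
There is a universal $K'$ such that for all $t\ge1$ and $\theta\in[0,\pi/4]$,
\[
R_t(A)\ge I\cos\theta+\sqrt t\,d\sin\theta-K'\psi/t .
\]
\end{lemma}

\begin{proof}
We use induction on $n$. If $t\sigma^2\ge1$, the right side is largest at $\theta=\pi/4$, and Lemma~\ref{lem:selfsimilar} applies. If $\jz^2\ge t/25$, then $I\le C\psi/t$ by \eqref{eq:crude}, and the claim follows from $R_t(A)\ge\sqrt t\,d$.

In the remaining case $\sigma\jz\le1/5$. The right side is largest when $\tan\theta=\sqrt t\,\sigma<1$, and we fix this $\theta$. By \eqref{eq:sections} and the induction hypothesis,
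\begin{align*}
R_t(A)&=\sqrt{t+1}\,(a_1-a_2)+\tfrac12\big(R_{t+1}(A_+)+R_{t+1}(A_-)\big)\\
&\ge\overline I\cos\theta+\sqrt{t+1}\,d\sin\theta-K'\overline\psi/t .
\end{align*}
Now $\sqrt{t+1}=\sqrt t+\frac1{2\sqrt t}+O(t^{-3/2})$ and $d\sin\theta=\sqrt t\,\sigma^2I\cos\theta$. Together with Lemma~\ref{lem:taylor} and $\sigma^2<1/t$, this gives
\[
\overline I\cos\theta+\sqrt{t+1}\,d\sin\theta\ge I\cos\theta+\sqrt t\,d\sin\theta-CI\sigma^2\jz^2/t .
\]
By \eqref{eq:crude} and \eqref{eq:concave}, $I\sigma^2\jz^2\le C(\psi-\overline\psi)$. So the induction closes if $K'$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:influence}]
Apply Lemma~\ref{lem:angles} with $\cos\theta=c$, and note that $c\sum_jG_{t,c}(j)\delta_j=R_t(A)-\sqrt t\,d\sin\theta$.
\end{proof}

\section{Proof of Proposition \ref{prop:scale}}

We begin by showing that the parameter $t$ can be decreased.

\begin{lemma}\label{lem:shrink}
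Let $0<s\le t$ and $c\in(0,1]$. There is $c'\in[c,1]$ with $(c')^{-2}\le1+s/(tc^2)$ such that $G_{t,c}\ge G_{s,c'}$.
\end{lemma}

\begin{proof}
Put $\mu=(1-c^2)/(tc^2)$. For $j\ge1$,
\[
G_{t,c}(j)=\sqrt{(1+t\mu)(t+j)}-t\sqrt\mu .
\]
For fixed $\mu$ the right side is nondecreasing in $t$, as one sees by differentiating and using the arithmetic-geometric mean inequality. Take $(c')^{-2}=1+s\mu$.
\end{proof}

Next we estimate the vertex boundaries $e^\pm=\PP(h^\pm\ge1)$ in terms of the numbers $a_i$.

\begin{lemma}\label{lem:vertex}
Let $A$ be shifted, let $j\ge1$ be an integer, and put
\[
b=\frac1j\sum_{i\le j}a_i,\qquad e_0=\frac12a_1+\frac32b .
\]
Then $\sqrt{e^+e^-}\ge e_0-2j^{-3/2}$ and $e^-\ge e_0-6/j$.
\end{lemma}

\begin{proof}
Let $g^\pm=\sum_{i\le j}\eta_i^\pm$, so that $g^\pm\le m_j^\pm\le j$. With the convention $0/0=0$,
\[
\ind_{\{h^\pm\ge1\}}\ge\frac{g^\pm}{m_j^\pm}+\eta_1^\pm\,\frac{m_j^\pm-g^\pm}{j} .
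\]
By \eqref{eq:drop}, $\E\,\eta_1^\pm(m_j^\pm-g^\pm)=\frac12\sum_{k\le j}(a_1-a_k)$. Hence
\begin{equation}\label{eq:e}
e^\pm\ge\sum_{i\le j}\E\frac{\eta_i^\pm}{m_j^\pm}+\frac{a_1-b}2,
\end{equation}
and the last term is nonnegative. Flipping $x_i$ shows that
\[
\E\frac{\eta_i^+}{m_j^+}=\E\frac{\eta_i^-}{j+1-m_j^-}.
\]
Since $\sqrt{m(j+1-m)}\le(j+1)/2$, Cauchy--Schwarz gives
\[
\sqrt{e^+e^-}\ge\frac{2jb}{j+1}+\frac{a_1-b}{2}=e_0-\frac{2b}{j+1}.
\]
By \eqref{eq:bessel}, $b\le j^{-1/2}$, and the first claim follows.

For the second claim we use in \eqref{eq:e} the tangent line bound
\[
\frac1m\ge\frac2{j+1}+\frac{2(j+1-2m)}{(j+1)^2}.
\]
When $\eta_i^-=1$ and $i\le j$, we have $j+1-2m_j^-=\sum_{k\le j,\,k\ne i}x_k$. By \eqref{eq:eta} and \eqref{eq:bessel},
\[
e^-\ge e_0-\frac{2b}{j+1}+\frac{4}{(j+1)^2}\sum_{i<k\le j}a_{ik}\ge e_0-\frac6j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scale}]
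For the first inequality put $t=t^-$ and $c=c^-$. For the second, Lemma~\ref{lem:shrink} allows us to assume $t^+=t^-=t$, and we put $c=\sqrt{c^+c^-}$. In both cases let
\[
j=\lfloor tc^2/128\rfloor .
\]
If $j=0$ there is nothing to prove, since $X^\pm\ge0$ and $J\le1$. Otherwise $j$ is comparable to $tc^2$. Let $e_0$ be as in Lemma~\ref{lem:vertex}, and set
\[
\ell(c)=1-\sqrt{1-c^2},\qquad V=\sum_ka_k\,\omega\Big(t+\frac{k-1}2\Big),\qquad\Lambda=\frac{\sqrt t\,\ell(c)e_0+V}{c}.
\]
Note that $c^2/2\le\ell(c)\le c^2$, so $\sqrt t\,\ell(c)/c\le C\sqrt j$. It suffices to prove the three estimates
\[
\sqrt{X^+X^-}\ge\Lambda-C/j,\qquad X^-\ge\Lambda-C/\sqrt j,\qquad\Lambda\ge J(|A|)-C/j .
\]
The first two start from the following consequence of \eqref{eq:linear}:
\begin{equation}\label{eq:X}
c^\pm X^\pm=\sqrt t\,\ell(c^\pm)\,e^\pm+\sum_k\E\big[d_k\,\omega(t+m_{k-1}^\pm)\big].
\end{equation}

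\smallskip\noindent\textit{Step 1: the product.}
The function $\omega(s)=\frac12\int_0^1(s+u)^{-1/2}du$ is log-convex, and $m^+_{k-1}+m^-_{k-1}=k-1$. Also $\ell(c^+)\ell(c^-)\ge\ell(c)^2$, because $\ell$ has nonnegative Taylor coefficients. Applying Cauchy--Schwarz to \eqref{eq:X} we get
\[
c\sqrt{X^+X^-}\ge\sqrt t\,\ell(c)\sqrt{e^+e^-}+V .
\]
Lemma~\ref{lem:vertex} now gives $\sqrt{X^+X^-}\ge\Lambda-C/j$.

\smallskip\noindent\textit{Step 2: the outer boundary.}
Put $s_k=t+(k-1)/2$, so that $t+m_{k-1}^-=s_k-\frac12\sum_{i<k}x_i$. The function $\omega$ is convex and $|\omega'(s)|\le s^{-3/2}$. By \eqref{eq:eta} and \eqref{eq:bessel},
\begin{align*}
\sum_k\E\big[d_k\,\omega(t+m_{k-1}^-)\big]&\ge V-\sum_{i<k}s_k^{-3/2}|a_{ik}|\\
&\ge V-\Big(\sum_k(k-1)s_k^{-3}\Big)^{1/2}\ge V-\frac{C}{\sqrt t}.
\end{align*}
Together with \eqref{eq:X} and Lemma~\ref{lem:vertex}, this gives $X^-\ge\Lambda-C/\sqrt j$.

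\smallskip\noindent\textit{Step 3: the lower bound for $\Lambda$.}
By convexity of $s^{-1/2}$,
\[
\omega\Big(t+\frac{k-1}2\Big)\ge\frac1{2\sqrt{t+k/2}}\ge\Big(1-\frac1{2t}\Big)\,2\Big(\sqrt{t+\tfrac k2}-\sqrt{t+\tfrac{k-1}2}\Big).
\]
Substituting $a_k=\sum_{i\ge k}\delta_i$, we obtain $\Lambda\ge(1-\frac1{2t})\sum_i\Gamma(i)\delta_i$, where
\[
\Gamma(i)=\frac1c\Big[\sqrt t\,\ell(c)\Big(\frac12+\frac32\min\{1,i/j\}\Big)+2\sqrt{t+i/2}-2\sqrt t\Big].
\]
By Lemma~\ref{lem:shrink} there is $c'\ge1/\sqrt2$ with $G_{2t,c}\ge G_{j,c'}$. For $i\ge j$ we have $\Gamma(i)=\sqrt2\,G_{2t,c}(i)\ge\sqrt2\,G_{j,c'}(i)$. For $1\le i<j$ we have
\[
\Gamma(i)\ge\frac{c\sqrt t}4\ge\sqrt{8j}\ge\sqrt2\,G_{j,c'}(i).
\]
Since $\delta_i\ge0$, Proposition~\ref{prop:influence} gives $\Lambda\ge J(|A|)-C/j$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Two-point inequalities for small measures}
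Let
\[
\Theta(r)=\frac{(1+r)\log(1+r)+(1-r)\log(1-r)}2=\sum_{k\ge1}\frac{r^{2k}}{2k(2k-1)} .
\]
For $r\in[0,1]$ the series shows that
\begin{equation}\label{eq:Theta}
r^2/2\le\Theta(r)\le r^2/2+(\log2-\tfrac12)r^4\le r^2 .
\end{equation}
Given $0\le d\le p$ with $p$ small, write $J=J(p)$ and $J_\pm=J(p\pm d)$, and set
\begin{equation}\label{eq:params}
r=\frac dp,\qquad\kappa=\frac{d^2}{J^2},\qquad u^\pm=2\sqrt\kappa\,(1+r)^{\mp1/2},\qquad\rho^\pm=\sqrt{1-(u^\pm)^2}.
\end{equation}
Inequality \eqref{eq:tp1} below is a quantitative form, for small $p$, of the one-sided two-point inequality in \cite[Proposition 3.3]{DIR}.

\begin{lemma}\label{lem:twopoint}
There is a universal $p_1\in(0,1/4)$ such that for $0<p\le p_1$ and $0\le d\le p$ we have $u^\pm\le1/2$ and
\begin{align}
\tfrac12J_++\tfrac12\rho^-J_-+u^-d&\ge J\,(1+\kappa r/20),\label{eq:tp1}\\
\tfrac12\sqrt{\rho^+}J_++\tfrac12\sqrt{\rho^-}J_-+\sqrt{u^+u^-}\,d&\ge J\,(1+\kappa r^2/20),\label{eq:tp2}\\
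\frac{J_+}{2\sqrt{\rho^+}}+\frac{J_-}{2\sqrt{\rho^-}}&\le J .\label{eq:tp3}
\end{align}
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $p\to0$, uniformly in $d$. We have $\kappa=o(1)r^2$, and $\theta:=pJ'(p)/J(p)$ satisfies $1-o(1)\le\theta\le1$.

From $J''=-2/J$ we get $-J^{(4)}=4(1+J'^2)/J^3$. The function $J(y)/y$ is decreasing, and $J(2p)=(2+o(1))J(p)$. Therefore
\[
0\le-J^{(4)}(y)\le(2+o(1))\frac{p}{J(p)}\,(y\log y)^{(4)}\qquad\text{for }0<y\le2p .
\]
Taylor's formula with integral remainder and \eqref{eq:Theta} give
\[
0\le J-\frac{J_++J_-}2-\frac{d^2}J\le(2+o(1))\frac{p^2}{J}\Big(\Theta(r)-\frac{r^2}2\Big).
\]
Since $2\log2-1<0.39$, for small $p$ this yields
\begin{equation}\label{eq:Jbar}
1-\kappa-0.4\,\kappa r^2\le\frac{J_++J_-}{2J}\le1-\kappa .
\end{equation}
By concavity, $J_\pm\le J(1\pm\theta r)$. Hence
\[
N:=\frac{J_+}{(1+r)J}+\frac{(1+r)J_-}{J}\le2+\frac{(1-\theta)r^2}{1+r}-\theta r^2\le2-(1-o(1))r^2 .
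\]

We now expand the powers of $\rho^\pm$. Divided by $J$, the left sides of \eqref{eq:tp2} and \eqref{eq:tp3} are, respectively,
\[
\frac{J_++J_-}{2J}-\frac{\kappa N}2+2\kappa+O(\kappa^2)\ge1+(0.1-o(1))\kappa r^2
\]
and
\[
\frac{J_++J_-}{2J}+\frac{\kappa N}2+O(\kappa^2)\le1-(0.5-o(1))\kappa r^2 .
\]
The left side of \eqref{eq:tp1}, divided by $J$, is at least
\[
1-\kappa-0.4\,\kappa r^2-\kappa(1+r)(1-\theta r)+2\kappa\sqrt{1+r}-O(\kappa^2).
\]
Since $2\sqrt{1+r}\ge2+0.8\,r$, this is at least $1+(0.8-o(1))\kappa r$.
\end{proof}

\subsection{The gain and the loss}
By Proposition~\ref{prop:shift} we may assume that $A$ is shifted. Put $p=|A|$ and $L=\log(1/p)$. We assume that $p$ is so small that $2\sqrt p<p_1$; further smallness is imposed only at the end.

Let $\tau\le n$ be the first $k$ with $f_k=0$ or $f_k\ge p_1$. For $1\le k\le\tau$ define $r_k,\kappa_k,u_k^\pm,\rho_k^\pm$ by \eqref{eq:params}, with $(f_{k-1},d_k)$ in place of $(p,d)$. Set $c_0^\pm=1$ and
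\[
v_k^\pm=c_{k-1}^\pm u_k^\pm,\qquad
c_k^\pm=\begin{cases}c_{k-1}^\pm\rho_k^\pm&\text{if }x_k=\pm1,\\ c_{k-1}^\pm&\text{otherwise.}\end{cases}
\]
Then
\begin{equation}\label{eq:budget}
\sum_{k\le\tau,\ x_k=\pm1}(v_k^\pm)^2=1-(c_\tau^\pm)^2 .
\end{equation}
We claim that, pointwise,
\begin{equation}\label{eq:pointwise}
\sqrt{h^\pm}\ge\sum_{k\le\tau}v_k^\pm\eta_k^\pm+c_\tau^\pm\,G_{m_\tau^\pm,\,c_\tau^\pm}\Big(\sum_{k>\tau}\eta_k^\pm\Big).
\end{equation}
Let $j=\sum_{k>\tau}\eta_k^\pm$. If $j=0$, then \eqref{eq:pointwise} follows from \eqref{eq:budget} and Cauchy--Schwarz. If $j\ge1$, then $h^\pm=m_\tau^\pm+j$ by Lemma~\ref{lem:prefix}. The first sum on the right is at most $\big(m_\tau^\pm(1-(c_\tau^\pm)^2)\big)^{1/2}$ by \eqref{eq:budget}, and \eqref{eq:pointwise} follows from the definition of $G$.

Let $X^\pm$ be the conditional expectation, given $\F_\tau$, of the value of $G$ in \eqref{eq:pointwise}. This is the quantity in Proposition~\ref{prop:scale} for the section of $A$ determined by $x_1,\dots,x_\tau$. That section is shifted and has measure $f_\tau$.

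We treat \eqref{eq:main-one} and \eqref{eq:main-two} together, using an exponent $\alpha\in\{\frac12,1\}$.
\begin{itemize}
\item For $\alpha=\frac12$, let $P=\E\sqrt{h^-}$, $c_k=c_k^-$, $v_k=v_k^-$ and $X=X^-$.
\item For $\alpha=1$, let $P=(\E\sqrt{h^+}\,\E\sqrt{h^-})^{1/2}$, and let $c_k$, $v_k$, $X$ be the geometric means of $c_k^\pm$, $v_k^\pm$, $X^\pm$.
\end{itemize}
By \eqref{eq:pointwise} and \eqref{eq:eta}, and Cauchy--Schwarz when $\alpha=1$,
\[
P\ge\E\Big[\sum_{k\le\tau}v_kd_k+c_\tau X\Big].
\]
On $\{k\le\tau\}$, inequalities \eqref{eq:tp1} and \eqref{eq:tp2} read
\[
\E\big(c_kJ(f_k)\,|\,\F_{k-1}\big)+v_kd_k\ge c_{k-1}J(f_{k-1})\big(1+\kappa_kr_k^{2\alpha}/20\big).
\]
Summing over $k$, we obtain
\[
P\ge J(p)+\frac1{20}\E\sum_{k\le\tau}c_{k-1}J(f_{k-1})\kappa_kr_k^{2\alpha}-\E\mathcal E,\qquad\mathcal E:=c_\tau\big(J(f_\tau)-X\big)_+ .
\]

Now pass to the measure $\Q=\PP(\,\cdot\,|A)$, which has density $f_k/p$ on $\F_k$. The loss $\mathcal E$ vanishes unless $f_\tau\ge p_1$. Therefore
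\begin{equation}\label{eq:gainloss}
\frac{P-J(p)}{p}\ge\frac1{20}\,\E_\Q\sum_{k\le\tau}c_{k-1}\frac{f_{k-1}}{J(f_{k-1})}\,r_k^{2+2\alpha}-\frac1{p_1}\E_\Q\mathcal E .
\end{equation}
Put $\mu_k=\min\{m_k^+,m_k^-\}$. We have $\mathcal E\le1$. By Proposition~\ref{prop:scale}, we also have $\mathcal E\le C/\sqrt{\mu_\tau}$ when $\alpha=\frac12$, and $\mathcal E\le C/(c_\tau\mu_\tau)$ when $\alpha=1$. Using $\min\{1,y/\mu\}\le(L+y)/(L+\mu)$, we get
\begin{equation}\label{eq:loss}
\mathcal E\le C\Big(\frac{L}{L+\mu_\tau}\Big)^{1/2}\quad(\alpha=\tfrac12),\qquad
\mathcal E\le C\,\frac{L+1/c_\tau}{L+\mu_\tau}\quad(\alpha=1).
\end{equation}

\subsection{The gain exceeds the loss}
Under $\Q$ we have $f_k>0$ for all $k$, so $r_k=d_k/f_{k-1}$ is defined for all $k\le n$. Moreover,
\[
f_k=f_{k-1}(1+r_kx_k),\qquad\Q(x_k=\pm1\,|\,\F_{k-1})=\frac{1\pm r_k}2 .
\]
This gives the usual entropy decomposition
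\[
\log(f_k/p)=H_k+M_k,\qquad H_k=\sum_{i\le k}\Theta(r_i),
\]
where $M$ is a $\Q$-martingale with $M_0=0$. Let $\xi$ be the first $k$ with $\max\{H_k,|M_k|\}\ge L/4$. Since $H_n+M_n=L$, we have $\xi\le n$. For $k<\xi$,
\begin{equation}\label{eq:window}
p^{3/2}\le f_k\le p^{1/2}.
\end{equation}
Hence $f_\xi\le2\sqrt p<p_1$, and so $\xi<\tau$. Define
\[
\Sigma=\E_\Q\sum_{k\le\xi}r_k^{2+2\alpha},\qquad Z_k=H_k^{1+\alpha}+(M_k^2/L)^{1+\alpha}.
\]
By the definition of $\xi$,
\begin{equation}\label{eq:Zxi}
Z_\xi\ge\gamma L\,(L+|M_\xi|)^\alpha .
\end{equation}

\begin{lemma}\label{lem:martingale}
We have $\E_\Q\big[Z_\xi\,(L+\mu_\xi)^{-\alpha}\big]\le C\Sigma$.
\end{lemma}

\begin{proof}
It is enough to prove this with $m^\pm$ in place of $\mu$, for each sign. Fix $k$ and condition on $\F_{k-1}$, on the event $\{k\le\xi\}$. Write
\[
r=r_k,\quad q=2+2\alpha,\quad Z=Z_{k-1},\quad Z'=Z_k,\quad\nu=L+m_{k-1}^\pm,\quad\nu'=L+m_k^\pm,
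\]
and put $y=Z^{1/(1+\alpha)}/\nu$. Since $H_{k-1}$ and $|M_{k-1}|$ are less than $L/4$, we have $y\le C$.

The increment of $H$ is at most $r^2$. The increment $\zeta=\log(1+rx_k)-\Theta(r)$ of $M$ has mean zero. It satisfies $|\zeta|\le Cr$ if $r\le1/2$. Since $(1-r)|\log(1-r)|^4$ is bounded, we have $\E_\Q|\zeta|^i\le Cr^i$ for $2\le i\le4$ and all $r$. Taylor's formula for $H^{1+\alpha}$ and $|M|^q$ therefore gives
\[
\E_\Q Z'\le Z+C\big(Z^{\alpha/(1+\alpha)}r^2+r^q\big),
\]
and hence
\begin{equation}\label{eq:step}
\E_\Q Z'\nu^{-\alpha}\le Z\nu^{-\alpha}+C(y^\alpha r^2+r^q).
\end{equation}
If $r>1/2$, the last term is at most $Cr^q$.

If $r\le1/2$, then $Z\le C(Z'+r^q)$ for both values of $x_k$, and $\nu'=\nu+1$ with probability at least $1/4$. So
\[
\E_\Q Z'\big(\nu^{-\alpha}-\nu'^{-\alpha}\big)\ge\gamma y^{1+\alpha}-Cr^q .
\]
We subtract this from \eqref{eq:step} and use Young's inequality in the form $Cy^\alpha r^2\le\gamma y^{1+\alpha}+C'r^q$.

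In both cases we obtain $\E_\Q Z'\nu'^{-\alpha}\le Z\nu^{-\alpha}+Cr^q$. Summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1: the gain.}
For $k\le\xi$, by \eqref{eq:window}, the ratio $J(f_{k-1})/f_{k-1}$ is comparable to $\sqrt L$. Hence $\kappa_k\le Cr_k^2/L$. By \eqref{eq:Theta}, $\sum_{k\le\xi}r_k^2\le2H_\xi\le L/2+2$. Since $\rho_k^\pm\ge e^{-C\kappa_k}$, it follows that $c_k\ge\gamma$ for $k\le\xi$. So the first term on the right of \eqref{eq:gainloss} is at least $\gamma\Sigma/\sqrt L$.

\smallskip\noindent\textit{Step 2: the loss.}
Suppose first that $\alpha=1$. By \eqref{eq:tp3}, the process $J(f_k)/c_k$ stopped at $\tau$ is a $\PP$-supermartingale. So $J(f_k)/(f_kc_k)$ stopped at $\tau$ is a $\Q$-supermartingale. Since $f_\tau\le2p_1\le1/2$, we have $J(f_\tau)\ge f_\tau$. Therefore
\[
\E_\Q(1/c_\tau\,|\,\F_\xi)\le\frac{J(f_\xi)}{f_\xi c_\xi}\le C\sqrt{\log(1/f_\xi)}\le C(L+|M_\xi|).
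\]
We also have $\mu_\tau\ge\mu_\xi$. For both values of $\alpha$, we now combine \eqref{eq:loss}, \eqref{eq:Zxi} and Lemma~\ref{lem:martingale} to get
\[
\E_\Q\mathcal E\le C\,\E_\Q\Big(\frac{L+|M_\xi|}{L+\mu_\xi}\Big)^{\alpha}\le\frac CL\,\E_\Q\frac{Z_\xi}{(L+\mu_\xi)^{\alpha}}\le\frac{C\Sigma}L .
\]

\smallskip\noindent\textit{Step 3: conclusion.}
By \eqref{eq:gainloss},
\[
P\ge J(p)+p\,\Sigma\Big(\frac{\gamma}{\sqrt L}-\frac CL\Big).
\]
Choose $p_0$ so small that, for $p\le p_0$, the bracket is at least half of its first term. By Lemma~\ref{lem:martingale}, \eqref{eq:Zxi} and $L\le n$,
\[
\Sigma\ge\gamma L^{1+\alpha}(L+n)^{-\alpha}\ge\gamma L(L/n)^\alpha .
\]
Since $J(p)\le Cp\sqrt L$, we conclude that $P\ge J(p)\big(1+\gamma(L/n)^\alpha\big)$. This is \eqref{eq:main-one} for $\alpha=\frac12$ and \eqref{eq:main-two} for $\alpha=1$.
\end{proof}

\section{Proof of Proposition \ref{prop:balls}, Theorems \ref{thm:two} and \ref{thm:one}, and the corollaries}

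\begin{proof}[Proof of Proposition \ref{prop:balls}]
(i) On their supports, the functions $h_A$ and $h_{A^c}$ take the constant values
\[
k=\frac{n+1+z\sqrt n}2\qquad\text{and}\qquad n+1-k=\frac{n+1-z\sqrt n}2 .
\]
Both have expectation $g=n\binom{n-1}{k-1}2^{-n}$. Thus
\[
\E\sqrt{h_A}=g/\sqrt k,\qquad\E\sqrt{h_{A^c}}=g/\sqrt{n+1-k}.
\]
For bounded $z$, Stirling's formula gives $g=\sqrt n\,\Phi'(z)(1+O(1/n))$. The normal approximation to the symmetric binomial law, with continuity correction, gives $|A|=\Phi(-z)+O(1/n)$. The expansions follow.

(ii) Let $N$ be large, and choose $k$ with $\PP(m_N^+>k)\le p<\PP(m_N^+\ge k)$. Choose an initial segment $B$ of the lexicographic order on $\{-1,1\}^N$ such that the set
\[
A'=\big\{(x,y)\in\{-1,1\}^{2N}:\ m_N^+(x)>k,\ \text{ or }\ m_N^+(x)=k\text{ and }y\in B\big\}
\]
satisfies $0\le p-|A'|\le2^{-N}$. We have $\E h_B=T(|B|)\le1$; see \cite{Hart,AI}.

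For each $y$, the section of $A'$ is a Hamming ball of measure $p+o(1)$. The boundary edges in the $y$-directions contribute $\PP(m_N^+=k)\,\E h_B=o(1)$ to $\E h_{A'}$, and the same amount for the complement. Since $\sqrt{u+v}\le\sqrt u+v$ for nonnegative integers, part (i) shows that both Talagrand boundaries of $A'$ are at most $J(p)+o(1)$.

For large $N$, the number $p$ is a multiple of $2^{-2N}$. Add points to $A'$ until its measure is $p$. This affects only the added points and their neighbors, so each boundary changes by $O(N^{3/2}2^{-N})$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:two} and \ref{thm:one}]
The quantity \eqref{eq:two-sided} is unchanged when $A$ is replaced by $A^c$, and $I(p)=I(1-p)$. So the strict lower bound in Theorem~\ref{thm:two} follows from \eqref{eq:main-two} and the arithmetic-geometric mean inequality. The strict lower bound in Theorem~\ref{thm:one} is \eqref{eq:main-one} applied to $A^c$. Proposition~\ref{prop:balls}(ii) gives the matching upper bounds.
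\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:margulis}]
By Cauchy--Schwarz, $(\E\sqrt{h_A})^2\le|\partial A|\,\E h_A$, with equality for Hamming balls. Apply Theorem~\ref{thm:one} and Proposition~\ref{prop:balls}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:envelope}]
Inequality \eqref{eq:KP} implies $2B(\frac{x+y}2)\le B(x)+B(y)+|x-y|$. By \cite[Theorem 1.9]{AI}, the Takagi function $T$ is the largest solution of this inequality on the dyadic rationals that vanishes at $0$ and $1$. So $B\le T$.

Let $B^*$ be the upper semicontinuous regularization of $B$ on $[0,1]$. Then $B^*(1/2)\le T(1/2)=1/2$ and $B^*(1)=0$. The left side of \eqref{eq:KP} is continuous and nondecreasing in $B(x)$ and $B(y)$. Hence $B^*$ satisfies \eqref{eq:KP} at every pair of points $s\pm d\in(0,1)$ with $d$ dyadic.

The function $J_0$ in \eqref{eq:K} satisfies $J_0J_0''=-2$. Fix $\varepsilon>0$, and suppose that
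\[
\lambda=\max_{[1/2,1]}\frac{B^*}{J_0+\varepsilon}>1 .
\]
The maximum is attained at an interior point $s$. By monotonicity, $F=\lambda(J_0+\varepsilon)$ also satisfies \eqref{eq:KP} at the points $s\pm d$, for small dyadic $d$. For small $d$ the maximum in \eqref{eq:KP} is its first entry, and letting $d\to0$ gives $F(s)F''(s)\ge-2$. But
\[
FF''=-2\lambda^2(J_0+\varepsilon)/J_0<-2,
\]
a contradiction. Letting $\varepsilon\to0$, we get $B\le J_0$ on $[1/2,1]$.

Finally, $J_0<J$ on $[1/2,1)$, because $w_0<1$ and $I$ is strictly concave with $I(0)=0$. The last assertion of the corollary now follows from Theorem~\ref{thm:one}.
\end{proof}

\end{document}
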